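\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sq}{Sos}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{tr}
\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{{\rm d}}
\newcommand{\ap}{{\rm ap}}
\newcommand{\tP}{\widetilde{\Pos}}
\newcommand{\tS}{\widetilde{\Sq}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Few positive maps are completely positive]
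{Few positive maps are completely positive:\\[1mm] a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep, McCullough, \v Sivic and Zalar bounded from both sides the
probability that a positive map between matrix spaces is completely
positive, and more generally the probability that a nonnegative biform
is a sum of squares. This article gives a short proof of their bounds,
in all bidegrees and with better constants. The two cones are compared
with polytopes, and one inequality between two Euclidean norms takes
over the work previously done by harmonic analysis, duality and a
reverse H\"older inequality.
\end{abstract}

\maketitle

\section{Introduction}

Write $M_n(\FF)$ for the $n\times n$ matrices over $\FF\in\{\RR,\CC\}$
and $\Sym_n$ for the real symmetric ones. Let $\Phi$ be a linear map
between two such spaces that commutes with taking adjoints. One calls
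$\Phi$ \textbf{positive} if it preserves positive semidefiniteness, and
\textbf{completely positive (cp)} if it still does so when applied
blockwise to block matrices of any size.

How likely is a positive map to be cp? For complex matrix algebras
Arveson showed that the probability is neither $0$ nor $1$ (see
\cite[Theorem 1.1]{KMSZ}), and Szarek, Werner and \.Zyczkowski
\cite{SWZ} estimated it for maps from $M_n(\CC)$ to itself. Klep,
McCullough, \v Sivic and Zalar \cite{KMSZ} treated maps
$\Sym_n\to\Sym_m$ by extending to biforms Blekherman's comparison
\cite{Ble} of nonnegative forms with sums of squares. Our purpose is to
prove their estimates by a shorter and more elementary argument.

\subsection{Main results and reader's guide}

Fix positive integers $n,m,k_1,k_2$ with $(n,m)\ne(1,1)$, and put
$k=k_1+k_2$. A \textbf{biform of bidegree} $(a,b)$ is a real polynomial,
homogeneous of degree $a$ in $\x=(x_1,\dots,x_n)$ and of degree $b$ in
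$\y=(y_1,\dots,y_m)$. These make up the space $\RR[\x,\y]_{a,b}$. The
norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken on
$T=S^{n-1}\times S^{m-1}$ with its uniform probability measure $\sigma$.
Set
\begin{align*}
\cU&=\RR[\x,\y]_{k_1,k_2},
 & N&=\dim\cU=\tbinom{n+k_1-1}{k_1}\tbinom{m+k_2-1}{k_2},\\
\cM&=\big\{f\in\RR[\x,\y]_{2k_1,2k_2}\colon
      {\textstyle\int_T} f\,\dd\sigma=0\big\},
 & D&=\dim\cM=\tbinom{n+2k_1-1}{2k_1}\tbinom{m+2k_2-1}{2k_2}-1.
\end{align*}
Note that $D\ge2$. With $\rho=|\x|^{2k_1}|\y|^{2k_2}$, the convex bodies
to be compared are
\begin{align*}
\tP&=\{f\in\cM\colon \rho+f\ge0\},\\
\tS&=\{f\in\cM\colon \rho+f\text{ is a sum of squares of elements of }\cU\}.
\end{align*}
The \textbf{volume radius} $\vrad K$ of a subset $K$ of a Euclidean
space is the radius of a ball with the same volume as $K$. On $\cM$ it
refers to the norm $\|\cdot\|_2$. Finally, let
\[
\tau=n\ln(8k_1+1)+m\ln(8k_2+1),\qquad
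\lambda=1+\max\Big(\frac n{2k_1^2},\frac m{2k_2^2}\Big).
\]

\begin{theorem}\label{thm:pos}
The nonnegative biforms satisfy
\[
\frac3{8\sqrt\tau}\le\vrad\tP\le\frac{2^{k+1}}{\sqrt\lambda}.
\]
\end{theorem}

\begin{theorem}\label{thm:sos}
The sums of squares satisfy
\[
\frac1{2^{k+2}\sqrt N}\le\vrad\tS\le\frac{8^k}{\sqrt N}.
\]
\end{theorem}

Dividing one estimate by the other gives:

\begin{corollary}\label{cor:ratio}
In every bidegree,
\[
\frac1{8\cdot4^k}\sqrt{\frac\lambda N}\le
\bigg(\frac{\Vol\tS}{\Vol\tP}\bigg)^{1/D}
\le\frac{8^{k+1}}3\sqrt{\frac\tau N}.
\]
\end{corollary}

For $k_1=k_2=1$ the two bodies parametrize the positive and the cp maps
$\Phi:\Sym_n\to\Sym_m$ with $\Tr\Phi(I_n)=nm$. As in \cite{KMSZ}, the
\textbf{probability} that a positive map is cp is
$p_{n,m}=\Vol\tS/\Vol\tP$. The central result is the following.

\begin{corollary}\label{cor:prob}
For $n,m\ge3$ and $D=\binom{n+1}2\binom{m+1}2-1$,
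\[
\bigg(\frac1{200\sqrt{\min(n,m)}}\bigg)^{D}<p_{n,m}<
\bigg(\frac{400}{\sqrt{\min(n,m)}}\bigg)^{D}.
\]
Hence $p_{n,m}\to0$ as $\max(n,m)\to\infty$, provided $\min(n,m)>400^2$.
\end{corollary}

In \cite[Corollary 1.8]{KMSZ} the two bases are approximately
$1/(9656\sqrt{\min(n,m)})$ and $15497/\sqrt{\min(n,m)+1}$, so that
result follows. Theorem \ref{thm:sos}, Corollary \ref{cor:ratio} and the
lower bound in Theorem \ref{thm:pos} likewise imply their counterparts
in \cite{KMSZ}; see Subsection \ref{ssec:constants}. The upper bound in
Theorem \ref{thm:pos} is $2^k$ times that of \cite[Theorem 1.5]{KMSZ}.
This factor does no harm in the corollaries, and Appendix \ref{app}
removes it.

Section \ref{sec:biforms} proves the two theorems from three short
lemmas. Section \ref{sec:maps} returns to linear maps.

\subsubsection{Full matrix algebras}
Let $p^\FF_{n,m}$ be the volume of the set of cp maps
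$M_n(\FF)\to M_m(\FF)$ with $\Tr\Phi(I_n)=nm$, divided by the volume of
the corresponding set of positive maps. These sets have dimension
$D_\CC=n^2m^2-1$ or $D_\RR=\binom{nm+1}2-1$. The next statement implies
\cite[Theorem 1.10]{KMSZ}, where the base exceeds
$20000/\sqrt{\min(n,m)}$.

\begin{theorem}\label{thm:full}
For $n,m\ge3$ we have
$p^\FF_{n,m}<\big(200/\sqrt{\min(n,m)}\,\big)^{D_\FF}$. For $\FF=\RR$
this holds even if the denominator counts only maps whose
complexification is positive.
\end{theorem}

\subsubsection{Comparison with earlier proofs}
The proof in \cite{KMSZ}, modelled on \cite{Ble,BB}, uses Barvinok's
$L^\infty$--$L^p$ inequality, the Blaschke--Santal\'o, Rogers--Shephard
and Urysohn inequalities, and Duoandikoetxea's reverse H\"older
inequality. It also passes between dual cones for two inner products, by
diagonalizing an integral operator on spherical harmonics. Rojas and
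Sethuraman \cite{RS} follow Blekherman's scheme for multihomogeneous
forms. Erg\"ur \cite{Erg} adds isotropic measures and the
Bourgain--Milman inequality. His upper bound for $\vrad\tP$ is an
absolute constant, which does not yield the lower bound in Corollary
\ref{cor:prob}.

None of these tools is needed for Theorems \ref{thm:pos} and
\ref{thm:sos}. The main saving comes from Lemma \ref{lem:norms}, which
compares the $L^2$ norm of a biform with the Euclidean norm of its
coefficient tensor. Used in bidegrees $(2k_1-1,2k_2)$, $(k_1,k_2)$ and
$(2k_1,2k_2)$, it drives three of the four estimates. Besides Wick's
formula for Gaussian moments, we quote two classical facts.
\begin{itemize}
\item[(K)] \emph{Kellogg's inequality} \cite{Kel}. If $p$ is a real form
of degree $d$ and $|p|\le1$ on the unit sphere, then $|\nabla p|\le d$
there. The results on positive maps need only $d\le2$, where this is
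linear algebra.
\item[(B)] \emph{Brunn's theorem} (see \cite{Bal}). If $C$ is a convex
body and $L$ is a linear map, then the volume of the fibre
$C\cap L^{-1}(z)$, as a function of $z$ in the range of $L$, has convex
superlevel sets. This enters only the upper bounds for $\vrad\tP$.
\end{itemize}

Several ingredients are borrowed. Szarek \cite{Sza} and Aubrun and
Szarek \cite{AS} estimated the volume of the separable states with nets,
polytopes and Euclidean tensor norms, and theirs is the work closest to
ours in method. Lemma \ref{lem:poly} is an easy weak form of bounds from
\cite{BF,CP,Glu}, and its second part is proved by Maurey's sampling
argument \cite{Pis}. Inequality \eqref{eq:sym} is a case of a theorem of
Milman and Pajor \cite{MP}, obtained here by Stein's averaging
\cite{Ste}. The use of (K) and of the apolar inner product in this
problem, and the identity \eqref{eq:kernel}, come from \cite{Ble}. The
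quadratic form in Subsection \ref{sssec:soslower} is the classical
catalecticant \cite{Rez}, which \cite{Ble,KMSZ} apply to the dual cone.

\section{Volume estimates for biforms}\label{sec:biforms}

The gap between the two bodies has a simple cause. The body $\tP$
contains a polytope with $e^{O(\tau)}$ facets, while $\tS$ lies in a
polytope with $e^{O(N)}$ vertices. Few facets force a large volume and
few vertices force a small one.

\subsection{Polytopes and nets}

\begin{lemma}\label{lem:poly}
Let $s\ge3$, and let $A$ be a set of at most $e^s$ vectors of length at
most $R$ in a Euclidean space of dimension $D\ge2$. Then
\begin{enumerate}
\item $\vrad\{u\colon|\langle u,a\rangle|\le1\text{ for all }a\in A\}
\ge\frac1{2R}\sqrt{D/s}$;
\item $\vrad\conv A\le4R\sqrt{s/D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be the unit ball, $b$ a unit vector and $t=\sqrt{3s/D}$. The
cap $\{u\in B\colon\langle u,b\rangle>t\}$ is empty or lies in one half
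of the ball with centre $tb$ and radius $\sqrt{1-t^2}$. So each
condition $|\langle u,a\rangle|\le tR$ removes at most the fraction
$e^{-Dt^2/2}=e^{-3s/2}$ of $B$. Together they leave at least the
fraction $1-e^{-s/2}\ge3/4$. After rescaling, the volume radius in
question is at least $(3/4)^{1/2}/(tR)$, as claimed.

(2) A point $u\in\conv A$ is the mean of a random element of $A$. The
average of $r$ independent copies of this element has mean square
distance at most $R^2/r$ from $u$. There are at most $e^{sr}$ averages
of $r$ elements of $A$, so this many balls of radius $R/\sqrt r$ cover
$\conv A$. Thus $\vrad\conv A\le e^{sr/D}R/\sqrt r$. If $s\le D$, take
$r=\lfloor D/s\rfloor\ge D/(2s)$ and use $e\sqrt2<4$. If $s>D$, the
trivial bound $R$ suffices.
\end{proof}

\begin{lemma}\label{lem:net}
For $d\ge2$ there is a set $X\subseteq S^{\ell-1}$ of at most
$(4d+1)^\ell$ points such that
$\max_{S^{\ell-1}}|p|\le\frac87\max_X|p|$ for every form $p$ of degree
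$d$ on $\RR^\ell$.
\end{lemma}

\begin{proof}
Let $X$ be a maximal $\varepsilon$-separated subset of the sphere, where
$\varepsilon=1/(2d)$. The open balls of radius $\varepsilon/2$ around
its points are disjoint and lie in a ball of radius $1+\varepsilon/2$,
so $|X|\le(4d+1)^\ell$.

Scale $p$ so that $\max_{S^{\ell-1}}|p|=p(x_0)=1$ for a unit vector
$x_0$. Then $\nabla p(x_0)=d\cdot x_0$. By (K), used twice, the second
derivative of $p$ in any unit direction is at most $d(d-1)$ in absolute
value on the unit ball. Choose $x\in X$ with $|x-x_0|\le\varepsilon$.
Since $\langle x_0,x-x_0\rangle=-\frac12|x-x_0|^2$, Taylor's formula
gives
$p(x)\ge1-\frac d2\varepsilon^2-\frac{d(d-1)}2\varepsilon^2=\frac78$.
\end{proof}

\subsection{The apolar inner product}

Each $f\in\RR[\x,\y]_{a,b}$ equals
$\langle F,\x^{\otimes a}\otimes\y^{\otimes b}\rangle$ for a unique
tensor $F$ that is symmetric in its $a$ $\x$-indices and in its $b$
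$\y$-indices. The standard inner product of these tensors is the
(normalized) \textbf{apolar inner product}
$\langle\cdot,\cdot\rangle_\ap$. For $v=(u,w)\in T$, the biform
$\delta_v=\langle u,\x\rangle^a\langle w,\y\rangle^b$ has tensor
$u^{\otimes a}\otimes w^{\otimes b}$, so
\begin{equation}\label{eq:eval}
\langle f,\delta_v\rangle_\ap=f(v),\qquad\|\delta_v\|_\ap=1.
\end{equation}
The tensor of $f^2$ is the symmetrization of $F\otimes F$, and
symmetrization is an orthogonal projection. The tensor of
$\partial f/\partial x_i$ is $a$ times the $i$-th slice of $F$. Hence
\begin{equation}\label{eq:tensor}
\|f^2\|_\ap\le\|f\|_\ap^2,\qquad
\sum_{i=1}^n\|\partial f/\partial x_i\|_\ap^2=a^2\|f\|_\ap^2 .
\end{equation}
We write $\vrad_\ap$ for the volume radius in $(\cM,\|\cdot\|_\ap)$.

\begin{lemma}\label{lem:norms}
The two norms are related as follows.
\begin{enumerate}
\item If $a,b\ge1$ and $f\in\RR[\x,\y]_{a,b}$, then
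$\|f\|_\ap^2\le2^{a+b-2}\,\dim\RR[\x,\y]_{a,b}\cdot\|f\|_2^2$.
\item If $K\subseteq\cM$ is a convex body, then
$\vrad K\le D^{-1/2}\vrad_\ap K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi\in\RR^n$ and $\eta\in\RR^m$ be independent standard
Gaussian vectors. By Wick's formula, $\EE f(\xi,\eta)^2$ is the sum of
the contractions of $F\otimes F$ over all ways of pairing up its $2a$
$\x$-indices and pairing up its $2b$ $\y$-indices. A pairing with $i$
$\x$-pairs and $j$ $\y$-pairs inside the first copy of $F$ has the same
numbers inside the second. By the symmetry of $F$ it contributes the
squared norm of a partial trace of $F$, which is nonnegative. Keeping
only the $a!\,b!$ pairings with $i=j=0$, and then using polar
coordinates, we get
\[
a!\,b!\,\|f\|_\ap^2\le\EE f(\xi,\eta)^2
=\prod_{r=0}^{a-1}(n+2r)\prod_{r=0}^{b-1}(m+2r)\cdot\|f\|_2^2 .
\]
Now use $n+2r\le2(n+r)$ and $m+2r\le2(m+r)$ for $r\ge1$.

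(2) Choose a basis $f_1,\dots,f_D$ of $\cM$ that is apolar orthonormal
and $L^2$ orthogonal. Then $\vrad K/\vrad_\ap K$ is the geometric mean
of the numbers $\|f_i\|_2$. By \eqref{eq:eval} and Bessel's inequality,
$\sum_if_i(v)^2\le1$ on $T$, so $\sum_i\|f_i\|_2^2\le1$. By the
arithmetic--geometric mean inequality, the geometric mean is at most
$D^{-1/2}$.
\end{proof}

\subsection{Nonnegative biforms}

Both bounds go through the symmetric body
\[
B_\infty=\{f\in\cM\colon\|f\|_\infty\le1\}=\tP\cap-\tP .
\]
The group $G={\rm O}(n)\times{\rm O}(m)$ acts transitively on $T$, and
it acts on $\cM$ by isometries that preserve $\tP$.

\subsubsection{Proof of the lower bound in Theorem \ref{thm:pos}}
Let $f_1,\dots,f_D$ be an $L^2$ orthonormal basis of $\cM$. The
functional $f\mapsto f(v)$ has squared norm $\sum_if_i(v)^2$. By
transitivity this does not depend on $v\in T$, so integration gives
\begin{equation}\label{eq:kernel}
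\textstyle\sum_if_i(v)^2=D .
\end{equation}
Take $X_1\subseteq S^{n-1}$ and $X_2\subseteq S^{m-1}$ from Lemma
\ref{lem:net} for the degrees $2k_1$ and $2k_2$. Applying that lemma in
$\x$ and then in $\y$ shows that
\[
\big\{f\in\cM\colon\tfrac{64}{49}|f(v)|\le1
\text{ for all }v\in X_1\times X_2\big\}\subseteq B_\infty\subseteq\tP .
\]
Lemma \ref{lem:poly}(1), with $s=\tau$ and $R=\frac43\sqrt D$, gives the
bound.\qed

\subsubsection{Proof of the upper bound in Theorem \ref{thm:pos}}
Put $K=\tP$ and $\varphi(z)=\Vol(K\cap(z-K))$. The continuous function
$\varphi$ vanishes outside $2K$ and has integral $(\Vol K)^2$, so its
maximum is at least $2^{-D}\Vol K$. The set of maximizers is compact,
$G$-invariant and, by (B), convex. It therefore contains the average of
a $G$-orbit. Such an average is constant on $T$ and has mean zero, so it
is $0$. As $\varphi(0)=\Vol B_\infty$, we conclude that
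\begin{equation}\label{eq:sym}
\vrad\tP\le2\vrad B_\infty .
\end{equation}

By symmetry assume $\lambda=1+n/(2k_1^2)$. For $f\in B_\infty$,
inequality (K) gives $\sum_i\|\partial f/\partial x_i\|_2^2\le(2k_1)^2$.
Apply Lemma \ref{lem:norms}(1) to these derivatives and sum. By
\eqref{eq:tensor} the result is
\[
\|f\|_\ap^2\le2^{2k-3}\dim\RR[\x,\y]_{2k_1-1,2k_2}
=2^{2k-3}\,\frac{2k_1}{n+2k_1-1}\,(D+1)\le\frac{4^kD}\lambda,
\]
because $2k_1/(n+2k_1-1)\le2/\lambda$ and $D+1\le2D$. Lemma
\ref{lem:norms}(2) now gives $\vrad B_\infty\le2^k/\sqrt\lambda$, and
\eqref{eq:sym} finishes the proof.\qed

\subsection{Sums of squares biforms}

Apply Lemma \ref{lem:net} with $d=2$ to the apolar unit sphere of $\cU$.
We obtain a set $X$ of unit vectors with $2|X|\le2\cdot9^N\le e^{3N}$
such that every quadratic form $Q$ on $\cU$ satisfies
\begin{equation}\label{eq:quad}
|Q(g)|\le\tfrac87\,\|g\|_\ap^2\max_{h\in X}|Q(h)|
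\qquad\text{for all }g\in\cU .
\end{equation}
The squares of the elements of $X$ will give first vertices and then
facets.

\subsubsection{Proof of the upper bound in Theorem \ref{thm:sos}}
\label{sssec:sosupper}
The set $\rho+\tS$ is the convex hull of the squares $g^2$ with
$g\in\cU$ and $\|g\|_2=1$. For such $g$, Lemma \ref{lem:norms}(1) gives
$\|g\|_\ap^2\le2^{k-2}N$. Hence
\[
\rho+\tS\subseteq\conv\{\pm Rh^2\colon h\in X\},\qquad
R=\tfrac87\,2^{k-2}N,
\]
since a linear functional $L$ separating $g^2$ from the right side would
contradict \eqref{eq:quad} for $Q(h)=L(h^2)$. The apolar orthogonal
projection onto $\cM$ takes the left side to a translate of $\tS$. By
\eqref{eq:tensor} it takes the points $\pm Rh^2$ to vectors of apolar
norm at most $R$. Lemmas \ref{lem:poly}(2) and \ref{lem:norms}(2) give
\[
\vrad\tS\le\frac1{\sqrt D}\cdot4R\sqrt{\frac{3N}D}
\le\frac{2^{k+1}}{\sqrt N}\cdot\frac{N^2}D .
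\]
A monomial of bidegree $(2k_1,2k_2)$ is an ordered product of two
monomials from $\cU$ in at most
$\binom{2k_1}{k_1}\binom{2k_2}{k_2}\le4^{k-1}$ ways. So
$N^2\le4^{k-1}(D+1)\le2^{2k-1}D$, and the bound follows.\qed

\subsubsection{Proof of the lower bound in Theorem \ref{thm:sos}}
\label{sssec:soslower}
We claim that
\begin{equation}\label{eq:inner}
\big\{f\in\cM\colon\tfrac87|\langle f,h^2\rangle_\ap|\le1
\text{ for all }h\in X\big\}\subseteq\tS .
\end{equation}
Take $f$ on the left, and diagonalize the quadratic form
$Q(g)=\langle f,g^2\rangle_\ap$ in an apolar orthonormal basis
$g_1,\dots,g_N$ of $\cU$. By \eqref{eq:quad} its eigenvalues $\mu_i$ lie
in $[-1,1]$. For $v\in T$, the vector $\delta_v\in\cU$ has coordinates
$g_i(v)$. Using \eqref{eq:eval} in bidegrees $(k_1,k_2)$ and
$(2k_1,2k_2)$ we find
\[
1=\sum_ig_i(v)^2,\qquad f(v)=Q(\delta_v)=\sum_i\mu_ig_i(v)^2 .
\]
Thus $\rho+f=\sum_i(1+\mu_i)g_i^2$, which proves \eqref{eq:inner}.

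By \eqref{eq:tensor} and Lemma \ref{lem:norms}(1), all $f\in\cM$ and
$h\in X$ satisfy
$|\langle f,h^2\rangle_\ap|\le\|f\|_\ap\le2^k\sqrt D\,\|f\|_2$. So Lemma
\ref{lem:poly}(1) applies to \eqref{eq:inner} with $s=3N$ and
$R=\frac87\,2^k\sqrt D$. It gives
$\vrad\tS\ge7/(2^{k+4}\sqrt{3N})\ge1/(2^{k+2}\sqrt N)$.\qed

\subsection{Comparing the constants}\label{ssec:constants}

Theorems 1.5 and 1.6 of \cite{KMSZ} have the form
\[
c_\ast\le\vrad\tP\le2/\sqrt\lambda,\qquad d_\ast\le\vrad\tS\le e_\ast .
\]
We check that their constants satisfy
\begin{equation}\label{eq:compare}
c_\ast\sqrt\tau\le\tfrac38,\qquad
d_\ast\sqrt N\le\tfrac14\,8^{-k},\qquad e_\ast\sqrt N\ge16^k .
\end{equation}
For $k_1=k_2=1$ they are
\[
c_\ast=\frac{27\cdot10^{-20/9}}{\sqrt{\max(n,m)}},\quad
d_\ast=\frac{\sqrt{nm+n+m}}{2^8\sqrt6\,(n+4)(m+4)},\quad
e_\ast=\frac{2^{10}\sqrt6}{\sqrt{nm+n+m}} .
\]
Here \eqref{eq:compare} follows from $N=nm$,
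$\sqrt\tau\le2.1\sqrt{\max(n,m)}$ and $27\cdot10^{-20/9}<0.17$. In the
other bidegrees put $P=k_1!\,k_2!$, $P'=(2k_1)!\,(2k_2)!$,
$W=n^{k_1}m^{k_2}$ and $W'=(n+4k_1)^{k_1}(m+4k_2)^{k_2}$. Then
\begin{gather*}
c_\ast=\exp(-3)\big(2\lceil\max(n,m)\ln(2\max(k_1,k_2)+1)\rceil\big)^{-1/2},\\
d_\ast=\frac{8^{-k}}{2\sqrt6}\cdot\frac{P^{3/2}\sqrt W}{\sqrt{P'}\,W'},
\qquad e_\ast=2\sqrt6\cdot16^k\sqrt{\frac{P'}{PW}},
\end{gather*}
and \eqref{eq:compare} follows from $8k_i+1\le(2k_i+1)^2$, $P^2\le P'$
and $W\le PN\le W'$.

By \eqref{eq:compare}, our bounds improve $c_\ast$, $d_\ast$ and
$e_\ast$. The interval in \cite[Corollary 1.7]{KMSZ} is an enlargement
of $[d_\ast\sqrt\lambda/2,\ e_\ast/c_\ast]$, and by \eqref{eq:compare}
the latter contains the interval in Corollary \ref{cor:ratio}.

\section{Positive maps and biforms}\label{sec:maps}

\subsection{Real symmetric matrices}

We recall why $p_{n,m}$ is a statement about maps; compare
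\cite[Section 3]{KMSZ}. The rule $p_\Phi=\y^\ast\Phi(\x\x^\ast)\y$
identifies linear maps $\Sym_n\to\Sym_m$ with biforms of bidegree
$(2,2)$, and $\int_Tp_\Phi\,\dd\sigma=\Tr\Phi(I_n)/(nm)$. Positive
semidefinite matrices are sums of matrices $xx^\ast$, so $\Phi$ is
positive exactly when $p_\Phi\ge0$. By the theorems of Arveson and Choi
(see \cite[\S3]{HKM} for the real case), $\Phi$ is cp exactly when
$\Phi(Z)=\sum_iV_i^\ast ZV_i$ for some real matrices $V_i$. This is the
same as $p_\Phi=\sum_i(\x^\ast V_i\y)^2$.

\begin{proof}[Proof of Corollary \ref{cor:prob}]
Use Corollary \ref{cor:ratio} with $k=2$, $N=nm$, $\lambda>\max(n,m)/2$
and $\sqrt\tau\le2.1\sqrt{\max(n,m)}$. The resulting constants are
$128\sqrt2<200$ and $\frac{512}3\cdot2.1<400$.
\end{proof}

\subsection{All real or complex matrices}

Here Lemmas \ref{lem:poly} and \ref{lem:net} suffice.

\begin{proof}[Proof of Theorem \ref{thm:full}]
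Let $N=nm$, and let $E$ be the space of traceless self-adjoint
$N\times N$ matrices over $\FF$, with the Frobenius norm. Its dimension
is $D_\FF\ge N^2/2$. Writing the Choi matrix $[\Phi(E_{ij})]_{i,j}$ as
$I+Y$ identifies the maps satisfying $\Tr\Phi(I_n)=N$ with the points
$Y\in E$. This identification is affine, so it preserves ratios of
volumes.

Let $K_1$ be the set of $Y\in E$ with
$(z\otimes w)^\ast Y(z\otimes w)\ge-1$ for all unit vectors $z\in\CC^n$
and $w\in\CC^m$. It corresponds to the positive maps if $\FF=\CC$, and
to the maps with positive complexification if $\FF=\RR$. The left side
of the inequality is a real quadratic form in each of $z\in\RR^{2n}$ and
$w\in\RR^{2m}$, and a functional of norm at most $1$ in $Y$. By Lemma
\ref{lem:net}, $Y$ lies in $K_1$ as soon as a fixed family of at most
$9^{2n+2m}$ of these functionals is bounded by $3/4$ in absolute value
at $Y$. Lemma \ref{lem:poly}(1), with $s=9\max(n,m)$ and $R=4/3$, gives
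\[
\vrad K_1\ge\tfrac18\sqrt{D_\FF/\max(n,m)} .
\]

By Choi's theorem \cite{Cho}, the cp maps correspond to
$K_2=\{Y\in E\colon I+Y\succeq0\}$. The set $I+K_2$ is the convex hull
of the matrices $Ngg^\ast$ with $g\in\FF^N$ a unit vector. As in
Subsection \ref{sssec:sosupper}, it lies in the convex hull of at most
$2\cdot9^{2N}\le e^{6N}$ matrices $\pm\frac87Nhh^\ast$ with $|h|=1$.
Projecting onto $E$ and using Lemma \ref{lem:poly}(2), we get
$\vrad K_2\le12N^{3/2}/\sqrt{D_\FF}$. Therefore
\[
\frac{\vrad K_2}{\vrad K_1}
\le\frac{96N^{3/2}\sqrt{\max(n,m)}}{D_\FF}
\le\frac{192}{\sqrt{\min(n,m)}}.\qedhere
\]
\end{proof}

\appendix

\section{A sharper upper bound for nonnegative biforms}\label{app}

Nothing above depends on this appendix. It recovers the exact upper
bound stated in \cite[Theorem 1.5]{KMSZ}.

\begin{theorem}
We have $\vrad\tP\le2/\sqrt\lambda$.
\end{theorem}

Assume by symmetry that $\lambda=1+n/(2k_1^2)$, and put $d=2k_1$. As in
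\cite{Ble,KMSZ}, consider on $\cM$ the quadratic form
$q(f)=d^{-2}\int_T|\nabla_\x f|^2\,\dd\sigma$. The argument in
\cite[\S2.1.2]{KMSZ} uses $q(f)\ge\lambda\|f\|_2^2$. This fails on the
subspace $\cM_0\subseteq\cM$ of biforms whose restriction to $T$ does
not depend on $\x$, where $q(f)=\|f\|_2^2$. We make up for the loss by
bounding the mean of $q$ on $B_\infty$ instead of its maximum.

\begin{proof}
By \eqref{eq:sym} it suffices to show $\lambda(\vrad B_\infty)^2\le1$.
On even functions on $S^{n-1}$, the nonzero eigenvalues of the Laplacian
have the form $j(j+n-2)$ with $j\ge2$, so they are at least $2n$. Split
$\nabla_\x f$ into its radial part, of length $d|f|$, and its tangential
part. This gives
\[
q(f)\ge\|f\|_2^2+\frac{2n}{d^2}\|f-f_0\|_2^2
=\|f_0\|_2^2+\lambda\|f-f_0\|_2^2,
\]
where $f_0$, the average of $f$ over $S^{n-1}$, is the orthogonal
projection of $f$ onto $\cM_0$. Hence
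$(\det q)^{1/D}\ge\lambda^{1-\beta}$, where
\[
\beta=\frac{\dim\cM_0}D\le\binom{n+d-1}d^{-1}\le\frac2{n(n+1)} .
\]

Now let $f$ be uniformly distributed in $B_\infty$, and fix $v\in T$. By
(K), the random vector $J=\nabla_\x f(v)/d$ lies in the unit ball of a
subspace of $\RR^n$. Its density there is even, and has convex
superlevel sets by (B), so it does not increase along rays from $0$.
Thus $\mathbb P(|J|\le t)\ge t^n$ for $0\le t\le1$, and
$\EE|J|^2\le n/(n+2)$. Integrating over $v$ gives $\EE q(f)\le n/(n+2)$.
Among sets of a given volume, the mean of $q$ is smallest on an
ellipsoid $\{q\le t\}$, where it equals $tD/(D+2)$. Consequently
\[
\frac D{D+2}\,\lambda^{1-\beta}(\vrad B_\infty)^2\le\frac n{n+2}.
\]
If $m=1$, then $\beta=0$ and $D\ge n$, and we are done. If $m\ge2$, then
$D\ge3n-1\ge2n$, so $\frac D{D+2}\ge\frac n{n+1}$. Bernoulli's
inequality gives $\lambda^\beta\le1+\beta n/2\le\frac{n+2}{n+1}$, and
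the claim follows again.
\end{proof}

\end{document}
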